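\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\KL{\mathrm{KL}}
\def\TV{\mathrm{TV}}
\def\TG{C^{\mathrm{TG}}}
\def\lo{\mathrm{lo}}
\def\up{\mathrm{up}}
\def\bj{\mathbf{j}}
\def\cF{\mathcal{F}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}

\title{Near-Optimality of Truncated Gaussian Intervals for Changepoint
Detection and All Other Polyhedral Selection Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The truncated Gaussian (TG) interval has exact coverage conditional on a
polyhedral selection event, but it is often very long. We ask whether another
interval with the same conditional guarantee can be much shorter. For every
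polyhedron with $N$ constraints, every contrast and every mean vector, we prove
that any conditionally valid $1-\alpha$ interval is, with probability at least
about $1-2\alpha$, as long as the TG interval up to a factor
$\exp(O(\sqrt{\log N\log\log N}))=N^{o(1)}$. The competitor may be biased,
conservative, randomized, and tuned to the true mean. There is no assumption on
the dimension or on the shape of the polyhedron, so the result covers the fused
lasso, trend filtering, the graph fused lasso, and the lasso with any design.
The exponent is sharp up to $\sqrt{\log\log N}$: we construct a generalized
lasso event on which a valid interval beats the TG interval by
$\exp(c\sqrt{\log N})$. The main step is a dimension-free theorem which
approximates a log-concave distribution on a polyhedron by a mixture of its
exponential tilts toward the facets.
\end{abstract}

\section{Introduction}

Suppose that we observe
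\begin{equation}
\label{eq:model}
y\sim\mathcal{N}(\theta,\sigma^2I),
\end{equation}
where $\theta\in\R^n$ is arbitrary and $\sigma$ is known. An analyst runs a
selection procedure on $y$ and then wants a confidence interval for a contrast
$v^T\theta$ suggested by its output. In changepoint detection, for instance,
the procedure may be $k$ steps of the fused lasso path, and $v^T\theta$ the
difference between the average means of two detected segments. \citet{hgt}
showed that the output of this procedure, and of any generalized lasso path,
confines $y$ to a polyhedron $G$. The {\it truncated Gaussian} (TG) interval of
\citet{lee} and \citet{ttlt} then has exact coverage given $y\in G$.

The main objection to this approach is its imprecision. \citet{hgt} found a
clear loss of power relative to an oracle, and wide intervals remain a central
concern ten years later \citep{neufeld}. There are two possible explanations.
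The loss may be forced by the demand for coverage given $y\in G$. Or it may
come from the construction, which removes the nuisance parameters by
conditioning on a further $n-1$ coordinates of $y$, and so uses the
distribution of the data along a single line. In the second case, a better
method could give the same guarantee with far shorter intervals.

We show that, for every polyhedron, the first explanation accounts for all of
the loss apart from a factor that is subpolynomial in the number of
constraints.

\subsection{Summary}

Throughout, for $N\geq3$,
\[
R_N=\exp\big(20\sqrt{\log N\,\log\log N}\big).
\]

\begin{itemize}
\item Let $G$ be any polyhedron with at most $N$ constraints, and let $C$ be
any interval with coverage at least $1-\alpha$ given $y\in G$. We prove that at
every $\theta$ and for every $\delta>0$,
\[
\P_\theta\bigg(|C|\geq\frac{|\TG|}{K_\delta\log(5/\alpha)\,R_N}
\;\bigg|\;y\in G\bigg)\geq1-2\alpha-\delta,
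\]
where $K_\delta$ depends only on $\delta$ (Theorem \ref{thm:main}). Thus the
observed length of the TG interval measures, up to $N^{o(1)}$, the best
precision that is available after selection.

\item This applies to the generalized lasso path with any penalty matrix. For
the 1d fused lasso, the TG interval is within $n^{o(1)}$ of optimal at every
step, for every contrast and every signal (Section \ref{sec:apps}). We also
bound the power of all selective tests (Corollary \ref{cor:side}).

\item The factor $R_N$ cannot be replaced by a constant, or by any power of
$\log N$. On a certain one-step generalized lasso event, a valid interval is
shorter than the TG interval by a factor $\exp(c\sqrt{\log N})$ (Theorem
\ref{thm:sharp}). The worst-case inefficiency of the TG interval is therefore
$\exp\{(\log N)^{1/2+o(1)}\}$.

\item The lower bound follows from a result on general log-concave measures
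(Theorem \ref{thm:mix}), which supplies a nearly least favorable prior for
every polyhedron.
\end{itemize}

\subsection{Related work}

\citet{fst} proved that tests based on the truncated Gaussian law are most
powerful among unbiased selective tests. Unbiasedness forces a test to
condition on the nuisance statistic, so this does not tell us what that
conditioning costs. Classical efficiency results for conditional inference
\citep{michel,lindsay} concern repeated sampling, whereas we have one
observation and $n-1$ nuisance parameters.

\citet{kl} proved that the TG interval has infinite expected length whenever
its truncation set is bounded on one side. That is a statement about the upper
tail of one procedure, and ours is about the typical length of all procedures.
The closest result we know is due to \citet{ota}. For the lasso with an
i.i.d.\ Gaussian design, in the limit where $p/n$ converges, he shows that the
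TG interval for a typical selected coefficient has length of order $\sqrt n$,
and that no interval with coverage given the active set and signs has length
$o_\P(\sqrt n)$. In that model his lower bound is sharper than ours, as it
loses no subpolynomial factor. Ours holds in finite samples, for every
polyhedron, contrast and mean, and Theorem \ref{thm:sharp} shows that some loss
is necessary in this generality. His paper also reviews earlier tail bounds for
all valid intervals in the problem of inference on a winner.

Much other work gains precision by changing the problem. One can condition on a
coarser, nonconvex event \citep{jfw,duy,cjw,ota}, test a more restrictive null
hypothesis \citep{fst,cf}, randomize the selection \citep{tt,kl2}, or ask only
for unconditional coverage \citep{akm}. Our theorem shows that a polynomial
gain in length requires some change of this kind.

As for technique, lower bounds through mixtures are standard \citep{ingster},
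as is the use of coverage at other parameters to bound length at a given one
\citep{low}. We use the dilation argument of \citet{borell}, the displacement
convexity theorem of \citet{mccann}, and a random hitting set as in \citet{hw}.
The idea of studying a log-concave measure through auxiliary observations that
leave the posterior log-concave comes from stochastic localization
\citep{eldan}.

\subsection{Notation}

We write $|C|$ for the diameter of $C\subseteq\R$, $a\wedge b$ for
$\min\{a,b\}$, and $J_{1:m}$ for $(J_1,\ldots,J_m)$. Relative entropy, total
variation distance and mutual information are denoted by $\KL(\cdot\|\cdot)$,
$\TV(\cdot,\cdot)$ and $I(\cdot\,;\cdot)$. A log-concave measure is a
probability measure on $\R^n$ with a log-concave density. A minimum over the
empty set is $\infty$.

\section{Preliminaries}

\subsection{Valid intervals after polyhedral selection}

Let $G=\{y:\Gamma y\geq w\}$ have nonempty interior, where $\Gamma$ has rows
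$\Gamma_j$, at most $N$ in number, and let $v\neq0$. Write $P_\theta$ for the
law of $y$ in \eqref{eq:model} conditional on $y\in G$. It is log-concave. Fix
$\alpha\in(0,1/2)$. A possibly randomized confidence set $C$ is {\it valid} if
\[
P_\theta(v^T\theta\in C)\geq1-\alpha\quad\text{for all }\theta\in\R^n.
\]

Ratios of lengths are unchanged by rescaling $y$ or $v$, so until Section
\ref{sec:special} we take $\sigma=\|v\|_2=1$. Let $\rho=\Gamma v$ and define
\[
U_j(y)=\frac{(\Gamma y)_j-w_j}{|\rho_j|}\quad(\rho_j\neq0),\qquad
d^\lo=\min_{j:\rho_j>0}U_j(y),\qquad d^\up=\min_{j:\rho_j<0}U_j(y).
\]
Thus $d^\lo$ and $d^\up$ are the distances from $y$ to the boundary of $G$ in
the directions $-v$ and $v$. Let $F_m$ be the distribution function of
$\mathcal N(m,1)$ truncated to $[v^Ty-d^\lo,\,v^Ty+d^\up]$. The TG interval is
\[
\TG=\{m:\alpha/2\leq F_m(v^Ty)\leq1-\alpha/2\},
\]
and it is valid \citep{lee,ttlt}. We need the following elementary bound.

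\begin{lemma}
\label{lem:tg}
For $y$ in the interior of $G$,
\[
\TG\subseteq\bigg(v^Ty-\frac{\log(5/\alpha)}{d^\lo\wedge1},\;
v^Ty+\frac{\log(5/\alpha)}{d^\up\wedge1}\bigg).
\]
\end{lemma}

\begin{proof}
Let $d=d^\up\wedge1$ and $m=v^Ty+s$, where $sd\geq\log(5/\alpha)$. The
truncated density at $v^Ty+p$ is proportional to $e^{sp-p^2/2}$, so
\[
F_m(v^Ty)\leq\frac{\int_{-\infty}^0e^{sp}\,dp}{e^{-1/2}\int_0^de^{sp}\,dp}
=\frac{e^{1/2}}{e^{sd}-1}<\frac\alpha2 .
\]
The other side is symmetric.
\end{proof}

\subsection{Facts about log-concave measures}

We use two published results. First, marginals of log-concave functions are
log-concave, and a log-concave measure $\nu$ satisfies
$\nu(\lambda A+(1-\lambda)B)\geq\nu(A)^\lambda\nu(B)^{1-\lambda}$ for Borel
sets $A,B$ and $\lambda\in(0,1)$ \citep{prekopa}. Second, let $\mu$ be
log-concave and let $\nu_0,\nu_1$ have bounded densities with respect to $\mu$.
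Then their optimal coupling $(Y_0,Y_1)$ for the quadratic cost satisfies
\begin{equation}
\label{eq:mccann}
\KL\Big(\mathrm{law}\big(\tfrac12(Y_0+Y_1)\big)\,\Big\|\,\mu\Big)
\leq\tfrac12\KL(\nu_0\|\mu)+\tfrac12\KL(\nu_1\|\mu).
\end{equation}
This is displacement convexity \citep{mccann}. The first result has the
following consequence.

\begin{lemma}
\label{lem:dilate}
Let $\nu$ be log-concave, and let $\eta=(\eta_1,\ldots,\eta_N)$ be affine
functions that are nonnegative $\nu$-almost everywhere. Let
$\cU\subseteq[0,\infty)^N$ be a Borel set that is closed under increasing
coordinates. Then $\nu(\eta/s\in\cU)\leq\nu(\eta\in\cU)^s$ for all $s\geq1$.
\end{lemma}

\begin{proof}
Let $\Omega=\{\eta\geq0\}$ and $A_s=\{x\in\Omega:\eta(x)/s\in\cU\}$. Then
$s^{-1}A_s+(1-s^{-1})\Omega\subseteq A_1$ and $\nu(\Omega)=1$, so
$\nu(A_1)\geq\nu(A_s)^{1/s}$.
\end{proof}

\subsection{Does the Fisher information not give the answer?}

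Take $G=[0,\infty)^n$, $\theta=0$ and $v=n^{-1/2}(1,\ldots,1)$. The Fisher
information left after selection is $(1-2/\pi)I$, which suggests an interval of
bounded length. But $d^\lo=\sqrt n\min_iy_i$ is of order $n^{-1/2}$, and our
results show that every valid interval has typical length at least
$n^{1/2-o(1)}$. The reason is that one coordinate of $\theta$, in an unknown
position, could be extremely negative. This would push one $y_i$ very close to
zero, where some $y_i$ lies anyway. A sharp lower bound must therefore mix over
the facets. For the orthant the facets are independent and the mixture is easy
to analyze. For a general polyhedron we have no such control of their
dependence, and this is the main difficulty below.

\section{Lower bounds after polyhedral conditioning}

\subsection{The length of an arbitrary valid interval}

\begin{theorem}
\label{thm:main}
For each $\delta\in(0,1)$ there is a constant $K_\delta$ with the following
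property. For all $n\geq1$, $N\geq3$, $G$, $v$ and $\alpha$ as above, every
valid set $C$, and every $\theta\in\R^n$,
\[
P_\theta\bigg(|C|\geq\frac{|\TG|}{K_\delta\log(5/\alpha)\,R_N}\bigg)
\geq1-2\alpha-\delta.
\]
\end{theorem}

We deduce this from the next theorem, in which neither the Gaussian law nor the
dimension plays a role.

\begin{theorem}
\label{thm:mix}
Let $N$ exceed a universal constant. Let $\mu$ be log-concave, and let
$U_1,\ldots,U_N$ be affine functions that are nonnegative $\mu$-almost
everywhere. Suppose that $\mu(\min_jU_j\leq\ell)\geq1/2$ for some $\ell>0$.
Then there are probability weights $\pi_j$ and numbers $t_j\geq1/(\ell R_N)$
such that the probability measures $d\mu_j\propto e^{-t_jU_j}d\mu$ satisfy
\[
\KL\Big(\sum_j\pi_j\mu_j\,\Big\|\,\mu\Big)\leq\frac{36}{\log N}.
\]
\end{theorem}

Fix $\theta$, and let $\ell^\lo,\ell^\up\in(0,1]$ be the smallest medians of
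$d^\lo\wedge1$ and $d^\up\wedge1$ under $P_\theta$.

\begin{corollary}
\label{cor:side}
For each $\delta\in(0,1)$ there is $c_\delta>0$, depending only on $\delta$,
such that $P_\theta$ is within total variation distance $\delta$ of a finite
mixture of laws $P_{\theta'}$ with
\[
v^T\theta'\leq v^T\theta-\frac{c_\delta}{R_N\ell^\lo}.
\]
The same holds with $v^T\theta'\geq v^T\theta+c_\delta/(R_N\ell^\up)$. In
particular, any test of $H_0:v^T\theta\leq0$ with conditional level $\alpha$
has power at most $\alpha+\delta$ at every $\theta$ for which
$v^T\theta\leq c_\delta/(R_N\ell^\lo)$.
\end{corollary}

\begin{proof}
By symmetry it suffices to treat the lower side. If $\ell^\lo<1$, apply Theorem
\ref{thm:mix} to $\mu=P_\theta$, the functions $U_j$ with $\rho_j>0$, and
$\ell=\ell^\lo$. By repeating functions, we may take their number to be
$\max\{N,N_\delta\}$, where $N_\delta$ is so large that the theorem applies and
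Pinsker's inequality gives distance at most $\delta$. The tilt $\mu_j$ is
$P_{\theta'}$ with $\theta'=\theta-t_j\Gamma_j^T/\rho_j$, and
$v^T\theta'=v^T\theta-t_j$.

If $\ell^\lo=1$, take the single point $\theta'=\theta-\delta v$. The
log-partition function of the family $(P_\theta)$ is
$\|\theta\|_2^2/2+\log\P_\theta(y\in G)$, and the second term is concave by
Pr\'ekopa's theorem. Relative entropy is the Bregman divergence of this
function. Hence $\KL(P_{\theta'}\|P_\theta)\leq\delta^2/2$, and Pinsker's
inequality applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\ell:=\ell^\lo\leq\ell^\up$; the other case is symmetric. Put
$\Delta=c_{\delta/2}/(R_N\ell)$. Under the mixture of Corollary \ref{cor:side},
validity gives $\inf C\leq v^T\theta-\Delta$ with probability at least
$1-\alpha$. Under $P_\theta$ this event has probability at least
$1-\alpha-\delta/2$. Since also $P_\theta(v^T\theta\in C)\geq1-\alpha$,
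\[
P_\theta(|C|\geq\Delta)\geq1-2\alpha-\delta/2.
\]
On the other hand, if $d$ is either $d^\lo$ or $d^\up$, Lemma \ref{lem:dilate}
gives
\[
P_\theta(d>\delta\ell/8)\geq P_\theta(d>\ell/2)^{\delta/4}
\geq2^{-\delta/4}\geq1-\delta/4.
\]
By Lemma \ref{lem:tg}, $|\TG|\leq16\log(5/\alpha)/(\delta\ell)$ with
probability at least $1-\delta/2$. Combining the two bounds proves the theorem.
\end{proof}

The rest of this section proves Theorem \ref{thm:mix}. We draw $X$ from the
mixture, and then draw a list $J$ of facets from the posterior distribution of
its label. Section \ref{sec:anchor} shows that a point with law $\mu$ can be
placed very close to all the facets in $J$ at once. Section \ref{sec:compare}
turns this into a coupling of $\mu$ with $J$ that is nearly as cheap, in
information plus distance, as the coupling of $X$ with $J$. The difference
between the two costs controls the likelihood ratio of the mixture (Section
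\ref{sec:finish}).

\subsection{The choice of mixture}

Rescale the $U_j$ so that $\ell=1$. All points $x$ below lie in the convex set
on which every $U_j$ is nonnegative. We assume throughout that $N$ is large.
Set
\begin{gather*}
b=\lceil\log N\rceil,\qquad M=b^4,\qquad\gamma=b^{-6},\qquad\Lambda=b^{12},
\qquad q=\big\lceil\sqrt{b/\log b}\,\big\rceil,\\
W=N^{2/q},\qquad T=\lceil8WMb/\gamma^2\rceil,\qquad A=T/\gamma,\qquad
t_0=\frac{\gamma^2}{24MATb}.
\end{gather*}

\paragraph{The weights.}
Let $p_j$ be the $\mu$-probability that $\min_iU_i\leq1$ and that $j$ is the
first index attaining the minimum. Keep only the indices in
$\cJ=\{j:p_j\geq1/(4N)\}$. Their total mass is at least $1/4$. Let $\pi$ be the
probability distribution on $\cJ$ proportional to $p$. Then
$\pi_j\geq N^{-2}$, and
\begin{equation}
\label{eq:weights}
\mu\Big(\min_{j\in S}U_j\leq1\Big)\geq\pi(S)/4
\quad\text{for all }S\subseteq\cJ.
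\end{equation}

\paragraph{The tilts.}
For $j\in\cJ$ and $0<t\leq1$, the quantity $Z_j(t)=\int e^{-tU_j}d\mu$ satisfies
$1\geq Z_j(t)\geq p_j/e\geq N^{-2}$. So the $q$ ratios $Z_j(t/\Lambda)/Z_j(t)$,
for $t=t_0,t_0/\Lambda,\ldots,t_0/\Lambda^{q-1}$, have product at most $N^2$.
We can therefore choose $t_j$ among these values with
\begin{equation}
\label{eq:scale}
Z_j(t_j/\Lambda)\leq WZ_j(t_j).
\end{equation}
Since $1/t_0\leq W^2b^{O(1)}$,
\[
\log(1/t_j)\leq4b/q+12q\log b+O(\log b)\leq16\sqrt{b\log b}+O(\log b)
\leq\log R_N,
\]
as the theorem requires. Write $\eta_j=t_jU_j$, $Z_j=Z_j(t_j)$ and
$f_j=e^{-\eta_j}/Z_j$. For $S\subseteq\cJ$, let
\[
h_S=\sum_{j\in S}\pi_jf_j,\qquad
\tilde h_S=\sum_{j\in S}\pi_j\frac{e^{-\eta_j/\Lambda}}{Z_j}.
\]
The mixture $Q=\sum_j\pi_j\mu_j$ has density $h:=h_\cJ\leq N^2$ with respect to
$\mu$, and $\log h$ is convex. By \eqref{eq:scale},
$\int\tilde h_\cJ\,d\mu\leq W$.

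Call an index $j$ {\it active} at $x$ if $\eta_j(x)\leq\gamma$, and call a
tuple active if all its entries are. As $\eta_j\leq t_0U_j$, Lemma
\ref{lem:dilate} and \eqref{eq:weights} give
\begin{equation}
\label{eq:hit}
\mu(\text{no index in $S$ is active})
\leq\exp\Big(-\frac{\gamma\,\pi(S)}{4t_0}\Big).
\end{equation}

\paragraph{The sampled facets.}
Let $X\sim Q$. Given $X=x$, draw $J_1,\ldots,J_M$ independently from the
distribution $\kappa_x(j)=\pi_jf_j(x)/h(x)$, and put $J=J_{1:M}$. Each $J_i$
has marginal law $\pi$. For $\bj\in\cJ^m$ with $m\geq1$, the law $\nu_\bj$ of
$X$ given $J_{1:m}=\bj$ has density
\begin{equation}
\label{eq:post}
\frac{d\nu_\bj}{d\mu}
=\frac{h^{1-m}\prod_{i=1}^m\pi_{j_i}f_{j_i}}{\P(J_{1:m}=\bj)}.
\end{equation}
Since $\log h$ is convex, $\nu_\bj$ is log-concave.

\subsection{A typical point can be close to all the sampled facets}
\label{sec:anchor}

For $\bj\in\cJ^m$ with $0\leq m<M$, let
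\[
\pi(j\mid\bj)=\P(J_{m+1}=j\mid J_{1:m}=\bj),\qquad
S_\bj=\{j:\pi(j\mid\bj)>A\pi_j\}.
\]
Call $(j_1,\ldots,j_m)$ {\it regular} if $j_i\notin S_{j_{1:(i-1)}}$ for all
$i\leq m$.

\begin{lemma}
\label{lem:cover}
Let $1\leq m\leq M$, and let $\cF$ be a family of regular $m$-tuples with
$\P(J_{1:m}\in\cF)\geq\gamma$. Then
$\mu(\text{no member of $\cF$ is active})\leq N^{-2T}$.
\end{lemma}

\begin{proof}
Call an $m$-tuple {\it alive} if it lies in $\cF$. Working backward, call a
shorter tuple $\bj$ alive if the set $B_\bj=\{j:(\bj,j)\text{ is alive}\}$ has
$\pi(B_\bj\mid\bj)\geq\gamma/(2M)$. By backward induction, a tuple $\bj$ of
length $i$ that is not alive satisfies
\[
\P(J_{1:m}\in\cF\mid J_{1:i}=\bj)\leq(m-i)\gamma/(2M).
\]
Hence the empty tuple is alive.

Every alive tuple is a prefix of a member of $\cF$, and so is regular. Thus
$\pi(B_\bj)\geq\gamma/(2MA)$ for each alive $\bj$ of length less than $m$. By
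\eqref{eq:hit}, the set $B_\bj$ contains an active index except with
$\mu$-probability $\exp\{-\gamma^2/(8MAt_0)\}\leq N^{-3T}$. There are at most
$N^M\leq N^T$ such tuples. Outside the union of the exceptional events, we can
start from the empty tuple and append active indices, staying alive, until we
reach a member of $\cF$.
\end{proof}

The next lemma is where the choice of scale in \eqref{eq:scale} is used.

\begin{lemma}
\label{lem:regular}
$\P(J\text{ is not regular})\leq5M\gamma$.
\end{lemma}

\begin{proof}
Every tuple of length one is regular. So it suffices to show, for
$1\leq m<M$, that
\begin{equation}
\label{eq:step}
\P\big(J_{1:m}\text{ is regular},\ J_{m+1}\in S_{J_{1:m}}\big)\leq5\gamma.
\end{equation}
Call $\bj\in\cJ^m$ {\it bad} if it is regular and
$\nu_\bj(h_{S_\bj}>\gamma^2)\geq\gamma$. Given $X$ and $J_{1:m}=\bj$, the
probability that $J_{m+1}\in S_\bj$ is $h_{S_\bj}(X)/h(X)$. This is at most
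$\gamma$ unless $h(X)<\gamma$ or $h_{S_\bj}(X)>\gamma^2$. Since
$Q(h<\gamma)\leq\gamma$, the left side of \eqref{eq:step} is at most
$3\gamma+\P(J_{1:m}\text{ is bad})$.

Suppose, for a contradiction, that $\P(J_{1:m}\text{ is bad})\geq2\gamma$. We
claim that each of the following properties of $x$ fails with $\mu$-probability
at most $1/4$.
\begin{enumerate}
\item[(a)] $\tilde h_\cJ(x)\leq4W$.
\item[(b)] Every bad tuple $\bj$ that is active at $x$ has
$\tilde h_{S_\bj}(x)>\gamma^2$.
\item[(c)] For every list $\cT$ of $T$ indices, there is a bad tuple $\bj$,
active at $x$, such that $S_\bj$ contains no entry of $\cT$.
\end{enumerate}

For (a), use Markov's inequality.

For (b), fix a bad $\bj$. Lemma \ref{lem:dilate}, applied to the log-concave
measure $\nu_\bj$, gives
\[
\nu_\bj(\tilde h_{S_\bj}\leq\gamma^2)
\leq\nu_\bj(h_{S_\bj}\leq\gamma^2)^\Lambda\leq e^{-\gamma\Lambda}=e^{-b^6}.
\]
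Where $\bj$ is active, we have $f_{j_i}\geq1/e$, $\pi_{j_i}\geq N^{-2}$ and
$h\leq N^2$, so the density \eqref{eq:post} is at least $N^{-5M}$. Summing over
at most $N^M$ tuples, we see that (b) fails with $\mu$-probability at most
$N^{6M}e^{-b^6}\leq e^{6b^5-b^6}\leq1/4$.

For (c), note that $\E\,\pi(j\mid J_{1:m})=\pi_j$, so
$\P(j\in S_{J_{1:m}})\leq1/A$ for each $j$. For a fixed list $\cT$, the bad
tuples $\bj$ for which $S_\bj$ misses $\cT$ therefore have total probability at
least $2\gamma-T/A=\gamma$. By Lemma \ref{lem:cover} and a union bound over the
lists, (c) fails with probability at most $N^TN^{-2T}\leq1/4$.

Hence some $x$ satisfies (a), (b) and (c). Draw $T$ indices independently,
choosing $j$ with probability $\tilde h_{\{j\}}(x)/\tilde h_\cJ(x)$. By (a) and
(b), for each bad $\bj$ active at $x$, the draws all miss $S_\bj$ with
probability at most $\exp\{-T\gamma^2/(4W)\}\leq N^{-2M}$. There are at most
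$N^M$ such tuples, so some list meets all of these sets. This contradicts (c).
\end{proof}

\begin{lemma}
\label{lem:anchor}
There is a coupling of $J$ with a random point $X_0\sim\mu$ under which $J$ is
active at $X_0$ with probability at least $1-6/b^2$.
\end{lemma}

\begin{proof}
Partition the space into finitely many cells according to the set of active
indices. By the max-flow min-cut theorem, applied to the bipartite graph of
tuples and cells, the smallest failure probability of a coupling is
\[
\max_{\cF\subseteq\cJ^M}
\big\{\P(J\in\cF)-\mu(\text{some member of $\cF$ is active})\big\}.
\]
If $\P(J\in\cF)\geq6M\gamma$, the regular members of $\cF$ have probability at
least $\gamma$ by Lemma \ref{lem:regular}, and the expression in braces is at
most $N^{-2T}$ by Lemma \ref{lem:cover}. Otherwise it is less than
$6M\gamma=6/b^2$.
\end{proof}

\subsection{Comparing two entropic transport problems}
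\label{sec:compare}

The coupling in Lemma \ref{lem:anchor} may carry a great deal of information
about $J$. The next lemma removes the excess. Notice that $I(X_0;\omega)$ does
not appear in its conclusion.

\begin{lemma}
\label{lem:compare}
Let $\mu$ be log-concave. Let $(X_0,X_1,\omega)$ be jointly distributed, where
$\omega$ takes finitely many values, and the laws of $X_0$ and $X_1$ have
densities at most $e^L$ with respect to $\mu$. For each value of $\omega$, let
$c_\omega$ be an affine function that is nonnegative $\mu$-almost everywhere.
Then for every $r\in(1,2]$ there is a coupling $(X',\omega)$ of the laws of
$X_0$ and $\omega$ such that
\[
I(X';\omega)+\E c_\omega(X')\leq
I(X_1;\omega)+r\,\E c_\omega(X_1)+\E c_\omega(X_0)+\frac{6L}{r-1}.
\]
\end{lemma}

\begin{proof}
For $i\in\{0,1\}$ and $u\geq0$, let
\[
\Phi_i(u)=\min\big\{\E c_\omega(Y)+u\,I(Y;\omega)\big\},
\]
where the minimum is over couplings $(Y,\omega)$ of the laws of $X_i$ and
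$\omega$. It is attained, because the conditional probabilities of $\omega$
given $Y$ range over a closed bounded convex subset of an $L^2$ space, on which
the objective is convex and continuous. Let $I_i(u)$ be the mutual information
of a minimizer. The function $\Phi_i$ is concave, and it is Lipschitz on
$[0,\infty)$ because $I(Y;\omega)$ is bounded by the entropy of $\omega$. Since
$I_i(u)$ is a supergradient, $\Phi_i'(u)=I_i(u)$ for almost every $u$. We claim
that
\begin{equation}
\label{eq:slopes}
I_0(u)\leq I_1(u/r)+\frac{6L}{r-1}\quad\text{for all }u>0.
\end{equation}

Take minimizers $(Y_0,\omega)$ for $\Phi_0(u)$ and $(Y_1,\omega)$ for
$\Phi_1(u/r)$, with mutual informations $I_0=I_0(u)$ and $I_1=I_1(u/r)$. Given
$\omega$, couple $Y_0$ and $Y_1$ as in \eqref{eq:mccann}, and put
$\bar Y=(Y_0+Y_1)/2$. For any $Y$, the chain rule gives
\[
\E\,\KL\big(\mathrm{law}(Y\mid\omega)\,\|\,\mu\big)
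=I(Y;\omega)+\KL\big(\mathrm{law}(Y)\,\|\,\mu\big).
\]
Averaging \eqref{eq:mccann} over $\omega$ therefore yields
\[
I(\bar Y;\omega)\leq I^*:=\tfrac12(I_0+I_1)+L.
\]
Now draw $\omega'$ from the conditional law of $\omega$ given $\bar Y$,
independently of $(Y_0,Y_1)$ given $\bar Y$. Then $(\bar Y,\omega')$ has the
same law as $(\bar Y,\omega)$, and data processing gives
$I(Y_i;\omega')\leq I^*$ for $i=0,1$. Because the costs are affine,
\[
\E c_{\omega'}(Y_0)+\E c_{\omega'}(Y_1)=2\E c_{\omega'}(\bar Y)
=2\E c_\omega(\bar Y)=\E c_\omega(Y_0)+\E c_\omega(Y_1).
\]
The pairs $(Y_0,\omega')$ and $(Y_1,\omega')$ are competitors in the two
minimization problems. When we add the two optimality inequalities, the costs
cancel, leaving
\[
uI_0+(u/r)I_1\leq(u+u/r)I^*.
\]
This rearranges to $(r-1)(I_0-I_1)\leq2(r+1)L$, which proves
\eqref{eq:slopes}.

Integrating \eqref{eq:slopes} over $u\in(0,1)$ gives
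\[
\Phi_0(1)\leq\Phi_0(0)+r\{\Phi_1(1/r)-\Phi_1(0)\}+\frac{6L}{r-1}.
\]
Finally, $\Phi_0(0)\leq\E c_\omega(X_0)$, $\Phi_1(0)\geq0$, and
$r\Phi_1(1/r)\leq r\,\E c_\omega(X_1)+I(X_1;\omega)$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:mix}}
\label{sec:finish}

Realize $(X,J)$ and the coupling $(X_0,J)$ of Lemma \ref{lem:anchor} on one
probability space. Let $H$ be the event that $J$ is active at $X_0$, so that
$\P(H)\geq1-6/b^2\geq1/2$. Write $\P'$ and $\E'$ for probability and
expectation given $H$. Under $\P'$, the laws of $X_0$ and $X$ have densities at
most $2N^2\leq e^{3b}$ with respect to $\mu$. All expectations below are
finite, since $\log h$ grows at most linearly.

Take $c_J=\sum_{i=1}^M\eta_{J_i}$. By the definition of $H$, we have
$\E'c_J(X_0)\leq M\gamma$. Under $\P$, the law of $X$ given $J_i=j$ is $\mu_j$,
and
\[
\int\eta_j\,d\mu_j=-\log Z_j-\KL(\mu_j\|\mu)\leq2b.
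\]
Hence $\E'c_J(X)\leq4Mb$. Apply Lemma \ref{lem:compare} under $\P'$, with
$X_1=X$, $\omega=J$, $L=3b$ and $r=1+b^{-2}$. We obtain a coupling $(X',J)$ of
the $\P'$-laws of $X_0$ and $J$ such that, with all terms evaluated under
$\P'$,
\begin{equation}
\label{eq:costs}
\begin{aligned}
\big\{I(X';J)+\E'c_J(X')\big\}-\big\{I(X;J)+\E'c_J(X)\big\}
&\leq4M/b+M\gamma+18b^3\\
&=M(22/b+\gamma).
\end{aligned}
\end{equation}

For $Y\in\{X,X'\}$, let
$\Psi(Y)=\E'\,\KL\big(\P'(J\in\cdot\mid Y)\,\|\,\kappa_Y^{\otimes M}\big)$.
Since $-\log\kappa_x(j)=\eta_j(x)+\log h(x)+\log(Z_j/\pi_j)$,
\[
\Psi(Y)=I(Y;J)+\E'c_J(Y)+M\,\E'\log h(Y)+a,
\]
where $a$ depends only on the $\P'$-law of $J$. Clearly $\Psi(X')\geq0$. Under
$\P$, the law of $J$ given $X$ is $\kappa_X^{\otimes M}$. So by the chain rule,
$\Psi(X)$ is at most the relative entropy of the $\P'$-law of $(X,J)$ with
respect to its $\P$-law, which is at most $\log2$. Combining these facts with
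\eqref{eq:costs},
\[
\E'\log h(X)-\E'\log h(X_0)\leq\frac{22}b+\gamma+\frac{\log2}M\leq\frac{23}b.
\]
By Jensen's inequality and $\int h\,d\mu=1$, we have
$\E'\log h(X_0)\leq-\log\P(H)\leq1/b$. As $\log h\leq2b$,
\[
\KL(Q\|\mu)=\E\log h(X)\leq\frac{24}b+2b\cdot\frac6{b^2}\leq\frac{36}{\log N}.
\]
This proves Theorem \ref{thm:mix}, and with it Corollary \ref{cor:side} and
Theorem \ref{thm:main}. \qed

\section{Special applications and sharpness}
\label{sec:special}

\subsection{Changepoint detection and the generalized lasso path}
\label{sec:apps}

For a penalty matrix $D\in\R^{m\times n}$, the generalized lasso minimizes
$\frac12\|y-\beta\|_2^2+\lambda\|D\beta\|_1$. The dual algorithm of
\citet{genlasso} follows the solution as $\lambda$ decreases. Let $M_{1:k}$ be
the model sequence from its first $k$ steps, as defined in Section 3.1 of
\citet{hgt}. It is shown there that each value of $M_{1:k}$ corresponds to a
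polyhedron with at most $(2m+1)k$ constraints.

\begin{corollary}
Fix any $D$ and $k$, and let $N=(2m+1)k$. Let the contrast $v\neq0$ be any
function of $M_{1:k}$, and let $C$ cover $v^T\theta$ with probability at least
$1-\alpha$ given $M_{1:k}$, for all $\theta$. Then at every $\theta$,
\[
|C|\geq\frac{|\TG|}{K_\delta\log(5/\alpha)\,R_N}
\]
with probability at least $1-2\alpha-\delta$, both given $M_{1:k}$ and
unconditionally.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} to each model sequence of positive probability,
and average.
\end{proof}

For the 1d fused lasso, $m=n-1$ and $k\leq n-1$. The factor is then $n^{o(1)}$
at every step, for the segment and spike contrasts of \citet{hgt} and for all
others. The same holds for trend filtering and the graph fused lasso whenever
$k$ is polynomial in $n$. Theorem \ref{thm:main} also applies to the lasso given
its active set and signs \citep{lee}, to the forward stepwise and least angle
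paths \citep{ttlt}, and to binary segmentation \citep{hlgt}. Each of these has
polynomially many constraints in the problem size and the number of steps.

\subsection{An event on which the TG interval can be beaten}

\begin{theorem}
\label{thm:sharp}
There is a universal $c>0$ such that the following holds for all
$\alpha\in(0,1/2)$ and $\delta\in(0,1)$, once $N$ is large enough in terms of
$\alpha$ and $\delta$. There are a dimension $n\geq\exp(c\sqrt{\log N})$, a
one-step generalized lasso event $G\subseteq\R^n$ with at most $N$ constraints,
a contrast $v$, and a valid interval $C$, such that
\[
P_0\big(|C|\leq n^{-1/4}|\TG|\big)\geq1-\delta.
\]
\end{theorem}

The event is built from many blocks, which makes the TG interval long. Each
block has ridges at all scales, so that a large tilt of even one block can be
detected. We first work with tilts of a uniform distribution, and then pass to
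the Gaussian model with $\sigma=1$.

\paragraph{A one-dimensional statistic.}
Let $\phi(z)=(|z|-1/2)^2$. Its mean under the uniform law on $[-1,1]$ is
$1/12$. We claim that there is a universal $c_0>0$ such that
\begin{equation}
\label{eq:ridge}
\E\phi(z)\geq1/12+c_0
\end{equation}
whenever $z$ has density proportional to $e^{\beta z-s|z|}$ on $[-1,1]$, with
$\beta\in\R$ and $s\in[1,2]$. To see this, let $g(\lambda)$ be the mean of
$(t-1/2)^2$ under the density proportional to $e^{\lambda t}$ on $[0,1]$. Then
\[
g(\lambda)=\frac{\int_0^{1/2}t^2\cosh(\lambda t)\,dt}
{\int_0^{1/2}\cosh(\lambda t)\,dt},
\]
which is strictly increasing in $|\lambda|$ by monotone likelihood ratio, and
$g(0)=1/12$. By symmetry, assume that $\beta\geq0$. Given $z>0$ or $z<0$, the
mean of $\phi(z)$ is $g(\beta-s)$ or $g(\beta+s)$, respectively. If
$\beta\geq3$, both are at least $g(1)$. If $\beta\leq3$, then
$\P(z<0)\geq e^{-9}$ and $g(\beta+s)\geq g(1)$. So \eqref{eq:ridge} holds with
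$c_0=e^{-9}\{g(1)-1/12\}$.

\paragraph{The polytope.}
Let $B$ be a large integer, $p=\lceil c_0^{-2}\log B\rceil$ and
$S=\lceil3\log_2B\rceil$. A block has coordinates $u\in\R$ and $z=(z_{li})$,
where $0\leq l<S$ and $1\leq i\leq p$. Define
\[
a(z)=3p-\sum_{l,i}2^{-l}|z_{li}|,\qquad
\cK=\{(u,z):\|z\|_\infty\leq1,\ |u|\leq a(z)\}.
\]
On $\cK$ we have $p\leq a(z)\leq3p$. Let $\cP=\cK^B\subseteq\R^{n-1}$, where
$n=1+B(1+pS)$. We can write $\cP=\{x:|e_j^Tx|\leq1,\ 1\leq j<m\}$ for suitable
vectors $e_j$, with $m=1+B(2^{pS}+pS)$.

For $\xi\in\R^{n-1}$, let $\nu_\xi$ have density proportional to $e^{\xi^Tx}$
on $\cP$. The blocks are independent under $\nu_\xi$. Let
$\tau_1,\ldots,\tau_B$ be the entries of $\xi$ that multiply the
$u$-coordinates. We construct an interval for $\sum_b\tau_b$, dropping the
block index when we discuss a single block.

\paragraph{Screening the blocks.}
Say that a block {\it passes} if
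\[
|u|\leq a(z)-B^{-2}\quad\text{and}\quad
\frac1p\sum_{i=1}^p\phi(z_{li})\leq\frac1{12}+\frac{c_0}2
\quad\text{for all }l.
\]
Under $\nu_0$, the density of $z$ is proportional to $a(z)$, so it is at most
three times the uniform density. Since $0\leq\phi\leq1/4$ and
$e^{-8pc_0^2}\leq B^{-8}$, Hoeffding's inequality shows that a block fails with
probability at most $B^{-2}+3SB^{-8}$. Thus all blocks pass with
$\nu_0$-probability at least $1-2/B$.

Now let $\xi$ be arbitrary, and consider a block with $|\tau|\geq1$. Let
$\beta$ be the part of $\xi$ that multiplies its $z$-coordinates. The density
of $z$ is proportional to $e^{\beta^Tz}\sinh(|\tau|a(z))$. It is therefore at
most twice the product density proportional to $e^{\beta^Tz+|\tau|a(z)}$. If
$2^l\leq|\tau|\leq2^{l+1}$ for some $l<S$, then \eqref{eq:ridge} applies to
each $z_{li}$ under the product density. By Hoeffding's inequality, the block
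passes with probability at most $2B^{-8}$. Otherwise $|\tau|\geq B^3$, and
given $z$ the block passes with probability at most
\[
\frac{\sinh(|\tau|(a-B^{-2}))}{\sinh(|\tau|a)}\leq e^{-B}.
\]
In either case it passes with probability at most $\alpha/2$, for large $B$.

\paragraph{Estimating small tilts.}
Let $\epsilon=B^{-1/3}$ and
$\hat\tau=\epsilon^{-1}\mathrm{sign}(u)\,1\{|u|>a(z)-\epsilon\}$. Suppose that
$0<|\tau|\leq1$. Given $z$, the density of $u$ is
$\tau e^{\tau u}/(2\sinh\tau a)$ on $[-a,a]$, which is at most
$|\tau|\coth(|\tau|a)\leq|\tau|+1/a\leq2$. Hence $\E\hat\tau^2\leq4/\epsilon$.
Also, for some $a'\in[a-\epsilon,a]$,
\[
\E(\hat\tau\mid z)
=\frac{\cosh\tau a-\cosh\tau(a-\epsilon)}{\epsilon\sinh\tau a}
=\tau\,\frac{\sinh\tau a'}{\sinh\tau a},
\]
so the bias is at most $\epsilon\tau^2\coth(|\tau|a)\leq2\epsilon$. Both bounds
also hold when $\tau=0$. Define
\[
C_0(x)=\sum_{b=1}^B\hat\tau_b\pm\big(2+\sqrt{8/\alpha}\big)B^{2/3}
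\]
if all blocks pass, and $C_0(x)=\R$ otherwise. If every $|\tau_b|\leq1$,
Chebyshev's inequality bounds the probability of missing $\sum_b\tau_b$ by
$\alpha/2$. If some $|\tau_b|>1$, the screening step gives the same bound. Thus
\begin{equation}
\label{eq:c0}
\nu_\xi\Big(\sum_b\tau_b\notin C_0\Big)\leq\alpha/2\quad\text{for all }\xi.
\end{equation}

\paragraph{Passing to a generalized lasso event.}
Write $y=(y_1,y')\in\R\times\R^{n-1}$ and $\theta=(\theta_1,\theta')$. For a
small $\zeta>0$, let $E$ be the $m\times n$ matrix with first row $(\zeta,0)$
and remaining rows $(0,e_j^T)$. Take $D=(E^+)^T$, where $E^+$ is the
pseudoinverse. The first step of the dual path selects the index and sign of
the largest absolute entry of $(DD^T)^+Dy=Ey$. Up to a null set, it selects
index $1$ with a positive sign exactly on
\[
G=\{y:|e_j^Ty'|\leq\zeta y_1\text{ for all }j\},
\]
which has $2(m-1)$ constraints. Let $v$ be the indicator vector of the
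$u$-coordinates.

On $G$, put $x=y'/(\zeta y_1)\in\cP$. Under $P_\theta$ and given $y_1$, the
density of $x$ is proportional to $\exp(\xi^Tx-\zeta^2y_1^2\|x\|_2^2/2)$, where
$\xi=\zeta y_1\theta'$. Note that $\sum_b\tau_b=\zeta y_1v^T\theta$. On the
event
\[
H=\Big\{\zeta y_1\max_{\tilde x\in\cP}\|\tilde x\|_2\leq1\Big\},
\]
this conditional law is at most $2\nu_\xi$. Let $C=C_0(x)/(\zeta y_1)$ on $H$,
and $C=\R$ otherwise. By \eqref{eq:c0}, $C$ is valid. Under $P_0$, the density
of $y_1$ is the $\chi_n$ density times a decreasing function. So $y_1$ is
stochastically smaller than $\chi_n$, and we can fix $\zeta$ so small that
$P_0(H)\geq1-1/B$.

\paragraph{Comparing the lengths.}
The set $\{s:y+sv\in G\}$ is an interval of length $\zeta y_1\Delta$, where
\[
\Delta=\min_b\{a(z_b)-u_b\}+\min_b\{a(z_b)+u_b\}.
\]
The truncated Gaussian laws along this line form an exponential family in $s$
with natural parameter $v^T\theta$. Changing that parameter by $t$ changes any
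probability by a factor of at most $\exp(|t|\zeta y_1\Delta)$. Between the two
ends of $\TG$, the distribution function at the observation changes by the
factor $(2-\alpha)/\alpha>e$. Hence $|\TG|\geq1/(\zeta y_1\Delta)$.

Under $\nu_0$, each of the two minima in $\Delta$ exceeds $t$ with probability
at most $e^{-Bt/(6p)}$. So $\Delta\leq12p(\log B)/B$ with $\nu_0$-probability
at least $1-2/B$. It follows that, with $P_0$-probability at least $1-9/B$,
this bound holds, $H$ occurs, and all blocks pass. In that case
\[
\frac{|\TG|}{|C|}\geq\frac{B^{1/3}}{24(2+\sqrt{8/\alpha})\,p\log B}\geq n^{1/4}
\]
for large $B$, because $n=O(B\log^2B)$. Finally, $2(m-1)\leq\exp(K\log^2B)$ for
a universal $K$. Taking $B=\lfloor\exp\sqrt{(\log N)/K}\rfloor$ proves Theorem
\ref{thm:sharp}. \qed

\section{Discussion}

Once coverage is required given a polyhedron and for every mean vector, the
additional conditioning in the TG construction costs at most
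$\exp\{(\log N)^{1/2+o(1)}\}$ in typical length, and it can cost that much. In
terms of the dimension, no valid interval gains a power of $n$ when
$\log N=o(\log^2n/\log\log n)$, while a gain of $n^{1/4}$ is possible when
$\log N$ is of order $\log^2n$. Selection events with polynomially many
constraints fall well inside the first range.

These are statements about growth rates. We have not optimized the constants,
and $R_N$ is too large to be a numerical guarantee at moderate $N$. We do not
know whether the factor $\sqrt{\log\log N}$ in its exponent can be removed. It
enters through the dilation by $\Lambda$, a power of $\log N$, in Lemma
\ref{lem:regular}.

Two assumptions set the scope of the theorem. The first is convexity of the
conditioning event. An interval that is valid only given the final set of
changepoints, and not their order and signs, conditions on a union of
polyhedra and is not covered. The second is that $\theta$ ranges over all of
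$\R^n$. The means in our mixture need not be piecewise constant, so methods
that assume a selected model can escape the bound.

Lastly, Theorem \ref{thm:main} concerns two-sided length. For one-sided tests,
Corollary \ref{cor:side} shows that no method has nontrivial power until
$v^T\theta$ reaches $N^{-o(1)}/\ell^\lo$, while by Lemma \ref{lem:tg} the TG
test typically rejects once $v^Ty$ exceeds a large multiple of $1/\ell^\lo$.
The two thresholds match when $v^Ty$ is typically at least a fixed fraction of
$v^T\theta$. We make no optimality claim for the one-sided test when selection
pulls $v^Ty$ far below $v^T\theta$.

\end{document}
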